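# Smooth Calabi–Yau structures as preimages of the unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kontsevich, Takeda and Vlassopoulos that smooth Calabi–Yau structures on an $A_\infty$-category are equivalent to nondegenerate pre-Calabi–Yau structures. The Hessian of a pre-Calabi–Yau structure defines a connection, whose Chern character maps negative cyclic chains to the necklace complex. The corresponding Calabi–Yau structure is the preimage of the unit. One lifting argument solves this equation in both directions.

## 1. Introduction

Let $A$ be a small, strictly unital $A_\infty$-category over a field $\Bbbk$ of characteristic zero. Assume that $A$ is *smooth*, meaning that its diagonal bimodule is compact. Let $A^!$ be the inverse dualizing bimodule, and let $(C,b,B)$ be the normalized Hochschild chain complex. Degrees are cohomological, and $|u|=2$.

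A *smooth Calabi–Yau structure* of dimension $d$ is a cycle $\lambda=\sum_{j\ge0}\lambda_ju^j$ of degree $-d$ in $(C[[u]],b+uB)$ such that $\lambda_0$ is nondegenerate. This means that $\lambda_0$ induces a quasi-isomorphism $A^![d]\to A$.

Let $\mathfrak h=\prod_{n\ge1}\mathfrak h_n$ be the necklace Lie algebra of normalized higher cyclic cochains in dimension $d$, recalled in §2. The *weight* $n$ is the number of outputs. A *pre-Calabi–Yau structure* is an element $m=\mu+m_2+m_3+\cdots$ of degree one with $[m,m]=0$, where $\mu$ is the $A_\infty$-structure and $m_n\in\mathfrak h_n$. It is nondegenerate if $m_2$ induces a quasi-isomorphism $A\to A^![d]$.

Taking coefficients in the polynomial forms $(\Omega(\Delta^q),\partial)$, separately in each weight and each power of $u$, turns both notions into simplicial sets. Write $\mathcal C$ for the Calabi–Yau one and $\mathcal P$ for the pre-Calabi–Yau one, with nondegeneracy imposed at the vertices. Let $\mathcal C_\nu$ and $\mathcal P_\alpha$ be the subsets on which $\lambda_0=\nu$ and $m_2=\alpha$ are constant.

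The *Legendre transform* of [KTV] is defined by the equation
$$\Gamma_m(\lambda)=e_m+[m,\gamma],\qquad e_m=\sum_{n\ge2}(n-1)m_n,\quad \gamma\in\mathfrak h_{\ge2}.\tag{L}$$
Here $\Gamma_m$ is the "fibrewise derivative", for which §3 gives a formula. An *inverse Legendre transform* is a map $\Phi:\lambda\mapsto m$, from vertices of $\mathcal C_\nu$ to vertices of $\mathcal P_\alpha$, that solves (L) with $\gamma_2$ independent of $\lambda$.

**Theorem.**

**(a)** There are trivial Kan fibrations $\mathcal C\leftarrow\mathcal Z\to\mathcal P$. In particular $HC^-_d(A)_{\rm nondeg}\cong\pi_0\mathcal P$.

**(b)** Every nondegenerate Hochschild cycle $\nu$ has an inverse $\alpha\in\mathfrak h_2$. For every such pair there are trivial Kan fibrations $\mathcal C_\nu\leftarrow\mathcal Z'\to\mathcal P_\alpha$.

**(c)** The bijection in (a) is the Legendre transform. For $(\nu,\alpha)$ as in (b), inverse Legendre transforms exist, and each extends to a weak equivalence $\mathcal C_\nu\to\mathcal P_\alpha$.

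This contains the main theorem of [KTV, §4.2.3]. That paper uses the Dold–Kan models of $\mathcal C$ and $\mathcal C_\nu$. They have the same vertices as ours, and Whitney forms embed them in ours by weak equivalences, by the simplicial de Rham theorem. Our proof also works with $\mathbb Z/2$-gradings.

### Previous proofs

Yeung treated dg categories by obstruction theory in an early version of [Y]. Pridham [P2] compared bisymplectic and double Poisson structures on noncommutative prestacks. He identified the two structures on a dg algebra with such structures on a quotient prestack. His method comes from [P1], has a precursor in [KV], and is summarized concisely in [P3, §1.2]. Kontsevich, Takeda and Vlassopoulos [KTV] work directly with $A_\infty$-categories. They construct $\Gamma$ inductively, using the homology of a moduli space of ribbon graphs.

The proofs in [P2] and [KTV] both solve (L). Its first component is quadratic in $m_2$ and needs separate treatment. In later components the unknown $m_n$ occurs on both sides, so one must show that a difference of two operators is invertible. This is called the key calculation in [P3], and it makes one direction harder than the other.

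### What is new

The equivalence itself is known. The new proof has two ingredients.

1. **A closed formula.** We define a chain map $\mathrm{ch}_m:uC[[u]]\to(\mathfrak h,[m,-])$ by the traces $\operatorname{tr}(\mathsf d\theta\,F^n)/n!$. It is defined on the given $A_\infty$-category. No graph homology, cofibrant replacement, or comparison with a de Rham complex is needed.

2. **A simpler equation.** We replace (L) by
$$\mathrm{ch}_m(u\lambda)=\mathbf 1+[m,\beta],\qquad\beta\in\mathfrak h,\tag{U}$$
where $\mathbf 1$ is the unit cochain. Its first component is bilinear and says that $\lambda_0$ and $m_2$ are inverse. In every component, the new unknown enters only through a cap product. The quadratic step and the key calculation both disappear.

Parts (a) and (b) are proved in §§2–5. Section 6 serves only to identify the equivalence with the Legendre transform.

The Chern–Weil calculation follows Quillen's treatment of the JLO cocycle [Q]. The use of a correspondence, lifted weight by weight, follows Pridham. Equation (U) is analogous to Ganatra's description of the Calabi–Yau structure on a wrapped Fukaya category as the preimage of the unit under the open-closed map [G2].

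### Standard facts used

For an $A_\infty$-bimodule $N$, normalized bar constructions give models $C^*(A,N)$, $C_*(A,N)$ and $\otimes_A$ for the usual derived functors. Multiplication $A\otimes_AA\to A$ is a quasi-isomorphism (see [G1, §2]). If Hochschild cohomology classes are viewed as derived morphisms $A\to N$, then cup product is their tensor product over $A$, and cap product is the induced map on Hochschild homology.

Polynomial forms satisfy the Poincaré lemma, and restriction $\Omega(\Delta^q)\to\Omega(\partial\Delta^q)$ is surjective [BG].

## 2. Cochains as words

We use the standard coordinate description of the necklace bracket [K, KTV0]. All commutators, traces and pairings obey the Koszul rule.

Choose homogeneous bases $\{e_i\}$ of the morphism spaces, containing the nonzero units. To $e_i$ attach a parallel arrow $x^i$ of degree $1-|e_i|$ and an opposite arrow $p_i$ of degree $|e_i|+2-d$. A *word* is a path in these letters. A *cyclic word* is a closed path up to rotation. The weight of a word is its number of $p$'s.

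A cochain is recorded by its generating series, with an $x$ for each input and a $p$ for each output. Thus a cyclic cochain of weight $n$ is a formal sum of cyclic words of weight $n$, with finitely many terms for each choice of the $n$ paths between the $p$'s. Its Lie degree is its word degree plus $d-3$. Let $\xi_o$ be the $x$-letter of the unit at the object $o$, and put $\xi=\sum_o\xi_o$. Then $\mathfrak h_n$ consists of the series of weight $n$ that do not involve $\xi$.

Let $\delta$ be the de Rham differential on words, of degree one, and let $\chi=\sum_i\delta x^i\,p_i$ be the cyclic Liouville form. For a derivation $X$, let $i_X$ be the derivation with $i_Xz=0$ and $i_X\delta z=Xz$ on letters $z$. A cyclic cochain $f$ of Lie degree $|f|$ determines a derivation $Q_f$ by
$$i_{Q_f}\delta\chi=(-1)^{|f|+1}\delta f.\tag{1}$$
In terms of cyclic derivatives, $Q_fx^i=\partial f/\partial p_i$ and $Q_fp_i=\pm\partial f/\partial x^i$. The necklace bracket is $[f,g]=Q_fg$, and $[Q_f,Q_g]=Q_{[f,g]}$.

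We allow coefficients in any commutative dg algebra $(\Lambda,\partial)$, and write $Q=\partial+Q_m$. The Maurer–Cartan equation $\partial m+\frac12[m,m]=0$ gives $Q^2=0$. Strict unitality says, after fixing the sign of $\xi$, that
$$Q\xi=\xi^2+\cdots,\qquad Qz=[\xi,z]+\cdots\quad\text{for all other letters }z,\tag{2}$$
where the omitted terms do not involve $\xi$. It also gives $Q\mathbf 1=0$ for the unit cochain, which we normalize as $\mathbf 1=-\sum_op_{\xi_o}\in\mathfrak h_1$.

**Chains.** Take a second copy $y^i$ of the letters $x^i$, with unit letters $\eta_o$ and de Rham differential $\mathsf d$. Let $Q$ act on the $y$'s as $Q_\mu$ acts on the $x$'s, and let it anticommute with $\mathsf d$ and $\delta$.

The chain $e_{i_0}[e_{i_1}|\cdots|e_{i_k}]$ is dual to the cyclic one-form $\mathsf dy^{i_0}y^{i_1}\cdots y^{i_k}$. Normalized chains pair with forms containing no undifferentiated $\eta$. Let $\iota$ be the even derivation that sends $\mathsf d\eta_o$ to the empty path at $o$ and kills all other letters. Then $b$ and $B$ are the transposes of $Q$ and $\mathsf d\iota$:
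$$\langle bc,\omega\rangle=-(-1)^{|c|}\langle c,Q\omega\rangle,\qquad
\langle Bc,\omega\rangle=-(-1)^{|c|}\langle c,\mathsf d\iota\omega\rangle.\tag{3}$$
The second formula is the usual rule for $B$: insert a unit and sum over rotations. With coefficients in $\Lambda$, read $\partial+b$ for $b$ here and in §3.

**Finiteness.** Each expression below is a sum over graphs. Vertices carry cochains, and internal edges join an output to an input. A graph without oriented cycles describes a composite of multilinear maps. For given external inputs, only finitely many labellings of its edges by basis elements contribute. Such sums can therefore be rearranged exactly as in finite dimension.

## 3. The Chern character

Let $M$ be the free bimodule on symbols $\tilde x^i,\tilde p_i$, with $y$-words acting on the left and $(x,p)$-words on the right. For a word $w$ put
$$\tilde w=\sum w'(y)\,\tilde z\,w'',$$
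summed over all factorizations $w=w'zw''$ in which $z$ is a letter and $w'$ contains no $p$.

The map $w\mapsto\tilde w$ is a derivation, where the left action is through $x\mapsto y$, $p\mapsto0$. That substitution commutes with $Q$. Hence the rule $Q\tilde z=\widetilde{Qz}$ gives $Q\tilde w=\widetilde{Qw}$ for all words, and $Q^2=0$ on $M$.

With respect to the splitting $M=M_x\oplus M_p$, write
$$Q=\begin{pmatrix}\nabla&\rho\\ \sigma&\nabla'\end{pmatrix},\qquad F=-\rho\sigma.$$
The off-diagonal blocks are bimodule maps, and $Q^2=0$ gives $\nabla^2=F$. Let $\theta$ be the connection matrix, that is, the bimodule map with $\theta\tilde x^i=\nabla\tilde x^i$.

The matrices $\sigma,\theta,\rho$ are the $pp$, $px$ and $xx$ blocks of the Hessian of $m$. The component of $m$ of weight $n$ contributes to them in weights $n-2$, $n-1$ and $n$ respectively. In particular $F$ has weight at least one.

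For a bimodule endomorphism $X$ of $M_x$, the supertrace $\operatorname{tr}X$ is the sum of $\pm w'\otimes w''$ over the diagonal terms $w'\tilde x^iw''$ of $X\tilde x^i$. Both words are read cyclically. We call $w'$ the *inner* word and $w''$ the *outer* word.

The trace of a product is a ring-shaped graph. If $F$ is a factor, the ring is not an oriented cycle, because both ring edges at $\sigma$ are outputs. For such products the trace is defined and cyclically invariant, and
$$Q\operatorname{tr}X=\operatorname{tr}[\nabla,X].$$

Let $\mathsf d$ act on matrices entrywise, so that $\mathsf d\theta=[\mathsf d,\nabla]$. By (2), neither $\rho$ nor $\sigma$ has $\xi$ or $\eta$ in its entries. The only terms of $\theta\tilde x^i$ that do are
$$\eta\,\tilde x^i-(-1)^{|x^i|}\tilde x^i\xi.\tag{4}$$
Therefore $\iota\,\mathsf d\theta=\mathrm{id}$, and $\mathsf d\theta$ contains no undifferentiated $\xi$ or $\eta$. For $n\ge1$ and $c\in C$ we can thus define
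$$\boxed{\ \tau_n=\frac1{n!}\operatorname{tr}(\mathsf d\theta\,F^n),\qquad \mathrm{ch}_m(cu^n)=\langle c,\tau_n\rangle\in\mathfrak h_{\ge n}.\ }$$

**Proposition 1.** If $m$ satisfies the Maurer–Cartan equation, then $\mathrm{ch}_m:(uC[[u]],b+uB)\to(\mathfrak h,Q)$ commutes with the differentials.

*Proof.* From $\nabla^2=F$ we get $[\nabla,F]=0$ and $[\nabla,\mathsf d\theta]=-\mathsf dF$. Hence
$$Q\tau_n=-\frac{\operatorname{tr}(\mathsf dF\,F^n)}{n!}=-\mathsf d\,\frac{\operatorname{tr}F^{n+1}}{(n+1)!}=-\mathsf d\iota\,\tau_{n+1}.$$
By (3), $Q\langle c,\tau_n\rangle=\langle bc,\tau_n\rangle+\langle Bc,\tau_{n+1}\rangle$. ∎

In (L) we take $\Gamma_m(\lambda)=\mathrm{ch}_m(u^2\lambda)$.

**Dictionary with [KTV, §3.5].** There $\Gamma$ is any closed sum of "tube quivers" with a prescribed term of weight two. Our rings are tube quivers, and the proof above uses only the rules that define their differential: the Maurer–Cartan equation at a vertex, and insertion of the unit. The weight-two part of $\frac12\operatorname{tr}(\mathsf d\theta\,F^2)$ is the prescribed term, up to sign conventions. So ours is an explicit choice of $\Gamma$. Changing $\Gamma$ by a boundary changes only $\gamma$ in (L).

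**Example.** Take $A=\Bbbk$ with $\mathbb Z/2$-grading, $d=0$, and $m=\xi^2p+V(p)$. Then $F=-V'(p)$. Put $G(t)=\sum_j\langle\lambda_j,\mathsf d\eta\rangle\, t^{j+2}/(j+2)!$. Equation (L) reads $G(F)=pF+V(p)$, and equation (U) reads $G'(F)=p$. Thus (U) generalizes the fact that Legendre-dual functions have inverse derivatives.

## 4. The leading terms

A subscript $0$ on a matrix or connection refers to $m=\mu$. Since $\sigma_0=0$, we have $\nabla_0^2=0$ and $[\nabla_0,\mathsf d\theta_0]=0$. Moreover $\rho_0$ is a chain map.

Let $C_{(n)}$ be defined like $(\mathfrak h_n,Q_\mu)$, but with the $p$'s numbered $1,\dots,n$ in cyclic order. The group $\mathbb Z/n$ acts by renumbering. Forgetting the numbers, $\pi:C_{(n)}\to\mathfrak h_n$, identifies $\mathfrak h_n$ with the coinvariants. Summing over numberings, $v\mapsto\hat v$, identifies it with the invariants.

We suppress shifts in this section. The complex $C_{(n)}$ is the higher Hochschild complex: arrange $n$ copies of $A$ in a circle and apply $C^*(A,-)$ in each of the $n$ gaps. Leaving one gap of $C_{(n+1)}$ open gives a bimodule $E_n$, with
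$$C_{(n+1)}=C^*(A,E_n),\qquad E_0=A,\qquad E_1=A^!.$$

Let $v\in C_{(n+1)}$, with $n\ge1$. Differentiating with respect to the letter numbered $1$ defines a derivation $Q_v$ from $x$-words to words of weight $n$. Define $\sigma_v\tilde x^i$ to be the $M_p$-component of $\widetilde{Q_vx^i}$, and put $F_v=-\rho_0\sigma_v$. The identity $[Q_\mu,Q_v]=Q_{Q_\mu v}$ gives $[\nabla_0,F_v]=\pm F_{Q_\mu v}$. Set
$$t_k(c,v)=\langle c,\operatorname{tr}(\mathsf d\theta_0\,F_v^k)\rangle\in C_{(kn)},$$
numbering the $p$'s in their order in the product. For $\alpha\in\mathfrak h_2$ and $v\in\mathfrak h_{n+1}$, define elements of $\mathfrak h_n$ by
$$T^n_\alpha(c)=\tfrac1{n!}\,\pi\, t_n(c,\hat\alpha),\qquad I_c(v)=\pi\, t_1(c,\hat v).$$
For closed $\alpha$ and closed $c$, the maps $T_\alpha^n$ and $I_c$ commute with the differentials up to sign.

The weight count in §3 shows the following.

> **(W)** The weight-$n$ component of $\mathrm{ch}_m(u\lambda)$ depends only on $\lambda_0,\dots,\lambda_{n-1}$ and $m_2,\dots,m_{n+1}$. It is affine in $\lambda_{n-1}$, with linear part $T^n_{m_2}$. It is affine in $m_{n+1}$, with linear part $I_{\lambda_0}$.

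**Lemma 2.** There is a quasi-isomorphism $g:C_*(A,E_n^{\otimes_Ak})\to C_{(kn)}$ such that
$$t_k(c,v)=\pm g(c\cap v^{\cup k}).$$

*Proof.* Since $A$ is compact, $C^*(A,-)$ commutes with direct sums up to quasi-isomorphism. It therefore commutes with derived tensor products in other variables. Move all $k$ tensor products, including the cyclic one in $C_*$, inside the cochain functors defining the $E_n$. This is a quasi-isomorphism to the variant of $C_{(kn)}$ in which $k$ of the outputs $A$ are replaced by $A\otimes_AA$. Now apply the multiplication $A\otimes_AA\to A$ at these outputs. The composite is the quasi-isomorphism $g$.

To compare with the trace, read off the three kinds of vertex on its ring.

* Each $\sigma_v$ is $v$, with two consecutive outputs on the ring and inner letters in the gap between them. Together these vertices apply $v^{\cup k}$ to the bar entries of $c$.
* The vertex $\mathsf d\theta_0$ is $\mu(\dots,a_0,\dots,a,\dots)$, where $a_0$ is the distinguished entry of $c$, and both $a$ and the output lie on the ring. This is the action of $a_0$ in the cap product.
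* Each $\rho_0$ is $\mu(\dots,a,\dots,a',\dots)$, with $a,a'$ on the ring and inner letters between them. This is one of the $k$ multiplications in $g$.

The two sides are therefore the same composite of multilinear maps, evaluated by the Koszul rule. The suppressed shifts contribute only an overall sign depending on degrees. ∎

In particular $I_\nu(\alpha)$ represents, up to sign, the composite $A\xrightarrow{\alpha}A^![d]\xrightarrow{\nu}A$. We fix the sign in the identification $C_{(2)}=C^*(A,A^!)$ so that this composite is the identity exactly when
$$I_\nu(\alpha)=\mathbf 1+Q_\mu\beta_1\quad\text{for some }\beta_1\in\mathfrak h_1.\tag{5}$$
If (5) holds and one of $\nu,\alpha$ is nondegenerate, then so is the other.

**Proposition 3.** Let $n\ge1$. If $\alpha\in\mathfrak h_2$ is a nondegenerate cocycle, then $T^n_\alpha:C\to\mathfrak h_n$ is a quasi-isomorphism. If $\nu$ is a nondegenerate cycle, then $I_\nu:\mathfrak h_{n+1}\to\mathfrak h_n$ is a quasi-isomorphism.

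*Proof.* Under either hypothesis there is a cocycle $a\in C_{(2)}$, not necessarily invariant, representing an isomorphism $A\to A^![d]$. Then $a^{\cup n}$ represents an isomorphism too. By Lemma 2, $t_n(-,a):C\to C_{(n)}$ is a quasi-isomorphism.

We claim that $\mathbb Z/n$ acts trivially on $H^*C_{(n)}$. Let $F_j$ be $F_a$ with its letter $p$ numbered $j$. Applying $\mathsf d$ to $[\nabla_0,F_1]=0$ gives $[\nabla_0,\mathsf dF_1]=[\mathsf d\theta_0,F_1]$. All the $F_j$ are even, so
$$Q_\mu\operatorname{tr}(\mathsf dF_1\,F_2\cdots F_n)=\operatorname{tr}(\mathsf d\theta_0\,F_1\cdots F_n)-\operatorname{tr}(\mathsf d\theta_0\,F_2\cdots F_nF_1).$$
Thus the quasi-isomorphism $t_n(-,a)$ is homotopic to its rotation, which proves the claim. In characteristic zero it follows that $\pi$ and $v\mapsto\hat v$ are quasi-isomorphisms in every weight. Taking $a=\hat\alpha$ proves the first assertion.

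For the second, consider $\nu\cap-:C^*(A,N)\to C_*(A,N)$. It is a quasi-isomorphism for representable bimodules $N$, by the definition of nondegeneracy. Both functors are exact and preserve direct sums, so it is one for all $N$. (This is Van den Bergh duality [V].) Take $N=E_n$ and apply Lemma 2 with $k=1$. ∎

## 5. Proof of (a) and (b)

Let $\mathcal Z_q$ consist of the triples $(\lambda,m,\beta)$ such that $\lambda\in\mathcal C_q$, $m\in\mathcal P_q$, the element $\beta\in\prod_n\mathfrak h_n\otimes\Omega(\Delta^q)$ has degree $-2$, and
$$s:=\mathrm{ch}_m(u\lambda)-\mathbf 1-Q\beta$$
vanishes. We show that both projections have the lifting property for $\partial\Delta^q\subset\Delta^q$, for all $q\ge0$. Write $\Omega=\Omega(\Delta^q)$, and let $J$ be the kernel of restriction to the boundary.

Suppose we are given a triple on the boundary and an extension over $\Delta^q$ of either $m$ or $\lambda$. Call the other one the *unknown*. Extend the unknown and $\beta$ arbitrarily, preserving degrees. The formula for $\mathrm{ch}_m$, with $F=-\rho\sigma$, still makes sense. We use the following notation.

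| Given | Error $r$ of the unknown | $r_n$ | $z_n$ | $f$ |
|---|---|---|---|---|
| $m$ | $(\partial+b+uB)\lambda$ | coefficient of $u^{n-1}$ | $\lambda_{n-1}$ | $T^n_{m_2}$ |
| $\lambda$ | $\partial m+\frac12[m,m]$ | part of weight $n+1$ | $m_{n+1}$ | $I_{\lambda_0}$ |

The errors $r$ and $s$ have coefficients in $J$. Let $s_n$ be the weight-$n$ part of $s$, and let $D$ denote $\partial+b$ or $\partial+Q_\mu$ as appropriate. Assume that $r_j=0$ and $s_j=0$ for $j<n$. We will remove $r_n$ and $s_n$.

**Step 1: $f$ is a quasi-isomorphism with coefficients in $J$.** Up to shift, $f$ is an $\Omega$-linear chain map $X\otimes\Omega\to Y\otimes\Omega$. Its value $f_0$ at a vertex is a quasi-isomorphism by Proposition 3. The Poincaré lemma makes $f|_X$ homotopic to $f_0$. Extend this homotopy $\Omega$-linearly. It respects $J$, so on $X\otimes J$ the map $f$ is homotopic to the quasi-isomorphism $f_0\otimes1$.

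**Step 2: $Dr_n=0$ and $Ds_n=\pm f(r_n)$.** If $m$ is given, these are the leading terms of $(\partial+b+uB)r=0$ and $Qs=\mathrm{ch}_m(ur)$.

If $\lambda$ is given, the first is the leading term of the Bianchi identity $Qr=0$. For the second, adjoin to $\Omega$ a variable $\epsilon$ of degree $-1$ with $\partial\epsilon=1$. Since $Qr=0$, the element $m-\epsilon r$ satisfies the Maurer–Cartan equation. By (W), in weights at most $n$,
$$\mathrm{ch}_{m-\epsilon r}(u\lambda)=\mathrm{ch}_m(u\lambda)\pm\epsilon f(r_n).$$
Apply Proposition 1 to $m-\epsilon r$ and take the terms without $\epsilon$. This gives $Q\,\mathrm{ch}_m(u\lambda)=\pm f(r_n)$ in those weights. Finally $Q\mathbf 1=0$, and $Q^2\beta=[r,\beta]$ has weight greater than $n$. Hence $Ds_n=\pm f(r_n)$.

**Step 3: correction.** All elements here have coefficients in $J$. The cocycle $r_n$ has exact image under $f$, so $r_n=Dv$ for some $v$. Subtract $v$ from $z_n$. Now $r_n=0$, so the new $s_n$ is closed by Step 2. Write it as $f(v')+Dw$ with $Dv'=0$. Subtract $v'$ from $z_n$ and add $w$ to $\beta_n$. By (W), both $r_n$ and $s_n$ now vanish.

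These changes preserve the boundary values and the earlier stages. Each component is changed at most twice, so induction gives a solution over $\Delta^q$. At each vertex the weight-one equation is (5), so the unknown is nondegenerate. This proves (a).

For (b), the quasi-isomorphism $I_\nu:\mathfrak h_2\to\mathfrak h_1$ supplies an inverse $\alpha$. Given any inverse pair, choose $\beta_1$ as in (5). Let $\mathcal Z'\subset\mathcal Z$ be the subset where the leading components are constant and equal to $(\nu,\alpha,\beta_1)$. The same induction, started at $n=2$, shows that both projections of $\mathcal Z'$ are trivial fibrations. ∎

## 6. Identification with the Legendre transform

In this section coefficients are in $\Bbbk$, and $m$ is a vertex of $\mathcal P$. By Proposition 3 and completeness of the filtrations,
$$\mathrm{ch}_m:u^nC[[u]]\to\mathfrak h_{\ge n}\quad\text{is a quasi-isomorphism for every }n\ge1.\tag{6}$$

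**Lemma 4.** If a cycle $\lambda$ solves (L) with some $\gamma$, then it solves (U) with some $\beta$. The component $\beta_1$ can be chosen as a function of $(\lambda_0,m_2,\gamma_2)$ alone.

*Proof.* Let $K^n$ be the complex, under $Q$, of cyclic one-forms in $x,p$ with no undifferentiated $\xi$ and at least $n$ undifferentiated $p$'s. Let $\jmath$ be the even derivation that sends $\delta\xi_o$ to minus the empty path at $o$ and kills all other letters. By (2) it is a chain map $K^n\to\mathfrak h_{\ge n}$. We will lift $\mathrm{ch}_m(u\lambda)-\mathbf 1$ to a cocycle in $K^1$, and show that this complex is acyclic.

*Acyclicity of $K^n$ for $n\ge1$.* Split $K^n/K^{n+1}$ according to whether the differentiated letter is an $x$ or a $p$. This exhibits it as the cone of the map
$$\operatorname{RHom}_{A^e}(A,E_{n-1})\to C^*(A,E_n)$$
that applies a bimodule morphism $h$ to one output of $\hat m_2$.

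Put $H(N)=C^*(A,A\otimes N)$, so that $H(A)=A^!$ and $H(E_{n-1})=E_n$. The map is then $h\mapsto H(h)\circ\hat m_2$. By smoothness, $H$ is tensoring with $A^!\simeq A[-d]$, so it is an equivalence. Since $\hat m_2$ is invertible, the cone is acyclic. By completeness, so is $K^n$.

*The cocycle.* By (4), $\jmath\,\delta\theta=\mathrm{id}$. For $n\ge1$ put
$$\omega_n=\frac1{(n+1)!}\sum_{i+j=n}\operatorname{tr}(\mathsf d\theta\,F^i\,\delta\theta\,F^j).$$
Then $\jmath\omega_n=\tau_n$ and $\iota\omega_n=\operatorname{tr}(\delta\theta\,F^n)/n!$. The connection $\nabla+\mathsf d+\delta$ has curvature $F+\mathsf d\theta+\delta\theta$. Take the part of degree one in each of $\mathsf d$ and $\delta$ in the Bianchi identity
$$(Q+\mathsf d+\delta)\operatorname{tr}(F+\mathsf d\theta+\delta\theta)^{n+2}=0.$$
Every trace contributing to this part contains $F$, and we obtain
$$Q\omega_n+\mathsf d\iota\,\omega_{n+1}=-\delta\tau_{n+1}.$$
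By (3), the form $\omega=\sum_{n\ge1}\langle\lambda_{n-1},\omega_n\rangle\in K^1$ therefore satisfies
$$Q\omega=-\delta\,\mathrm{ch}_m(u^2\lambda),\qquad\jmath\omega=\mathrm{ch}_m(u\lambda).$$

Euler's formula gives $i_Q\chi=m+e_m$. By Cartan's formula and (1),
$$Q\chi=i_Q\delta\chi-\delta i_Q\chi=-\delta e_m,\qquad\jmath\chi=\mathbf 1.$$
Thus (L) makes $\phi=\omega-\chi-\delta\gamma$ a cocycle in $K^1$, with $\jmath\phi=\mathrm{ch}_m(u\lambda)-\mathbf 1$. Write $\phi=Q\psi$ and take $\beta=\jmath\psi$.

The complex $K^1/K^2$ and the image of $\phi$ in it depend only on $(\lambda_0,m_2,\gamma_2)$. Choose a primitive there first. It lifts to a primitive $\psi$ because $K^2$ is acyclic, and it determines $\beta_1$. ∎

**Proof of (c).** Multiplication by $n-1$ in weight $n$ is a Lie derivation. Applying it to $[m,m]=0$ gives $Qe_m=0$. By (6), equation (L) therefore determines a unique class $[\lambda]$, the Legendre transform of $m$. By Lemma 4 this class solves (U), so it is the class assigned to $m$ in (a).

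Now fix an inverse pair $(\nu,\alpha)$. If $\mathcal P_\alpha$ is empty, then so is $\mathcal C_\nu$, by (b). Otherwise, solve (L) for one $m\in\mathcal P_\alpha$. The resulting $\lambda_0$ is inverse to $\alpha$, hence homologous to $\nu$. So the weight-two part of (L),
$$T^2_\alpha(\nu)=\alpha+Q_\mu\gamma_2,$$
has a solution. Fix any such $\gamma_2$.

For each vertex $m$ of $\mathcal P_\alpha$, the pair $(\nu,\gamma_2)$ extends to a solution $(\lambda',\gamma')$ of (L). Indeed, the obstruction is a cocycle in the cone of (6) for $n=3$, which is acyclic. Let $\beta_1$ be the element that Lemma 4 attaches to $(\nu,\alpha,\gamma_2)$, and use it to define $\mathcal Z'$.

*Existence of $\Phi$.* Lift a vertex $\lambda$ of $\mathcal C_\nu$ to $(\lambda,m,\beta)\in\mathcal Z'$. For this $m$ take $(\lambda',\gamma')$ as above, and take $\beta'$ from Lemma 4. Then
$$\mathrm{ch}_m(u(\lambda-\lambda'))=Q(\beta-\beta'),\qquad \lambda-\lambda'\in uC[[u]],\quad\beta-\beta'\in\mathfrak h_{\ge2}.$$
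By (6) for $n=2$, we have $\lambda-\lambda'=(b+uB)\kappa$ with $\kappa\in uC[[u]]$. So $(\lambda,m)$ solves (L) with $\gamma=\gamma'+\mathrm{ch}_m(u^2\kappa)$, whose weight-two part is $\gamma_2$. Put $\Phi(\lambda)=m$.

*Extension of $\Phi$.* Let $\Phi$ be any inverse Legendre transform with this $\gamma_2$. Lemma 4 lifts it to a section of $\mathcal Z'\to\mathcal C_\nu$ over the vertices. This map is a trivial fibration, so the section extends over all of $\mathcal C_\nu$. Its composite with $\mathcal Z'\to\mathcal P_\alpha$ is a weak equivalence extending $\Phi$. ∎
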